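\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\whp}{\textit{whp}}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\sqf}{sf}
\newcommand{\step}[2]{\medskip\noindent\underline{$\bullet$ {\sc Step #1:} #2}\par\nopagebreak\smallskip}

\title{Rainbow Connectivity of Sparse Random Graphs:\\ the Second-Order Term}
\author{Claude}
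\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frieze and Tsourakakis showed that at the connectivity threshold the rainbow connectivity of $G=G(n,p)$ is asymptotic to $\max\{Z_1,\diam(G)\}$, where $Z_1$ counts the vertices of degree one. They conjectured that equality holds, both there and in random regular graphs. We disprove both conjectures and find the missing term. With high probability,
\[
rc(G)=\max\Big\{Z_1,\ \frac{\log n}{\log (np)-\kappa+o(1)}\Big\},
\]
where $\kappa\approx0.976$ is given by the area of an explicit convex set. A uniformly random coloring has $1$ in place of $\kappa$, so it is not optimal. The same constant appears for random regular graphs of large degree. Our coloring also disproves a conjecture of Heckel and Riordan.
\end{abstract}

\section{Introduction}

A path in an edge colored graph is \emph{rainbow} if no color occurs on it twice. The \emph{rainbow connectivity} $rc(G)$ of a connected graph $G$, due to Chartrand et al.\ \cite{CJMZ}, is the least number of colors in a coloring that gives every pair of vertices a rainbow path. Pendant edges need different colors, so a graph with at least three vertices, $Z_1$ of them of degree one, has $rc(G)\ge\max\{Z_1,\diam(G)\}$.

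Frieze and Tsourakakis \cite{FT} proved that this bound is asymptotically tight at the connectivity threshold. If $np=\log n+\omega$ with $\omega\to\infty$ and $\omega=o(\log n)$, then with high probability (\whp)
\[
rc(G(n,p))\sim\max\Big\{Z_1,\frac{\log n}{\log\log n}\Big\}.
\]
This is the main theorem of Chapter 3 of the thesis \cite{T}. They conjectured that \whp
\begin{equation}\label{conj}
rc(G)=\max\{Z_1,\diam(G)\},
\end{equation}
and suggested the same for the random $r$-regular graph $G(n,r)$; see \cite[Chapter 13]{T}.

For $G(n,r)$, their polylogarithmic upper bound was improved to $O(\log n)$ by Dudek, Frieze and Tsourakakis \cite{DFT} for $r\ge4$, and by Molloy \cite{Mo} for $r=3$. Kam\v{c}ev, Krivelevich and Sudakov \cite{KKS} obtained $O(\log n/\log r)$ for $r\ge5$. For $np=c\log n$ with $c>1$, Bradshaw and Mohar \cite{BM} showed that a \emph{uniformly random} coloring needs $\frac{\log n}{\log(np)-1}+O(1)$ colors. This is the best upper bound that we know of in that range, and we know of no earlier lower bound beyond the trivial one in either model. In denser graphs, Heckel and Riordan \cite{HR2} showed that $rc(G)\le2$ and $\diam(G)\le2$ have the same hitting time. For fixed $q\ge3$ they conjectured \cite{HR} that the sharp threshold for $rc(G)\le q$ is given by $(np)^q=\frac{q^{q-2}}{(q-2)!}\,n\log n$, and they proved the upper bound.

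Our results are expressed through one constant. Let
\[
\cP=\{(1,1)\}\cup\Big\{\Big(\tfrac12e^y,\sqrt{(1-y)e^y}\Big):\log2\le y\le1\Big\},
\qquad
\Phi(a,b)=\max_{(\alpha,\beta)\in\cP}(\alpha a+\beta b).
\]
Writing $|K|$ for area, define
\begin{equation}\label{kappa}
K=\big\{(g,f)\in\R_{\ge0}^2:\ g^2+\Phi(f^2,2fg)\le1\big\},\qquad \kappa=1+\log(2|K|).
\end{equation}
Every $(\alpha,\beta)\in\cP$ has $\beta\le1\le\alpha\le e/2$. Hence $K$ is convex, and it is closed under decreasing a coordinate. It contains $(1,0)$ and the triangle $f+g\le\sqrt{2/e}$, and its points satisfy $f+g\le1$ and $f\le\sqrt{2/e}$. Thus $\log2\le\kappa<1$. Numerically $\kappa\approx0.976$, although we do not use this value.

We prove the following theorems.

\begin{theorem}\label{main}
Let $G=G(n,p)$, where $d=np$ satisfies $d-\log n\to\infty$ and $\log d=o(\sqrt{\log n})$. For every fixed $\e>0$, \whp
\[
\max\Big\{Z_1,\frac{\log n}{\log d-\kappa+\e}\Big\}\le rc(G)\le\max\Big\{Z_1,\frac{\log n}{\log d-\kappa-\e}\Big\}.
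\]
\end{theorem}

In this range $\diam(G)=\log n/\log d+O(1)$ \whp\ \cite{CL,RW}, and $\E Z_1\sim nde^{-d}$. So \eqref{conj} is true when $Z_1$ exceeds the second term of the upper bound. It is false as soon as $d-\log n-\log\log\log n\to\infty$, for then \whp\ $Z_1=o(\diam(G))$ and
\[
rc(G)-\diam(G)\sim\frac{\kappa\log n}{(\log d)^2}\to\infty .
\]

\begin{theorem}\label{regular}
{\rm(a)} For every $\e>0$ and every sufficiently large fixed $r$, \whp
\[
\frac{\log n}{\log r-\kappa+\e}\le rc(G(n,r))\le\frac{\log n}{\log r-\kappa-\e}.
\]
{\rm(b)} There is an absolute constant $c>0$ such that for every fixed $r\ge3$, \whp
\[
rc(G(n,r))\ge\frac{\log n}{\log(r-1)-c}.
\]
\end{theorem}

Since $\diam(G(n,r))\sim\log n/\log(r-1)$ \whp\ \cite{BF}, here \eqref{conj} fails by a constant factor for every $r\ge3$. The constant $\kappa$ in both theorems comes from an extremal problem.

\begin{theorem}\label{count}
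For every $\e>0$ there is $\eta>0$ such that the following hold for all $q\ge1/\eta$.

{\rm(a)} Let $d\ge1/\eta$. Let $G$ have $n$ vertices and maximum degree at most $10d$, and suppose that its adjacency matrix satisfies $\|A-\frac dn\one\one^T\|\le\eta d$. Then every coloring of $E(G)$ with $q$ colors has at most $n(de^{-\kappa+\e})^q$ rainbow paths.

{\rm(b)} Every graph has a random edge coloring with $q$ colors in which each path of length $q$ is rainbow with probability at least $e^{-(\kappa+\e)q}$.
\end{theorem}

The uniform coloring achieves only $q!/q^q=e^{-(1-o(1))q}$ in (b). Long paths are therefore not anti-common in the sense of \cite{DS}, although all forests had been conjectured to be (see \cite{BDGZ}). Likewise $q^{q-2}/(q-2)!=e^{(1-o(1))q}$, so the next result disproves the conjecture of Heckel and Riordan for all large $q$.

\begin{corollary}\label{HR}
Fix $\e>0$ and a sufficiently large integer $q$. If $(np)^q=e^{(\kappa+\e)q}\,n\log n$, then \whp\ $rc(G(n,p))\le q$.
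\end{corollary}

Logarithms are natural. Section \ref{sketch} outlines the argument and Section \ref{prelim} lists the results that we quote. Theorem \ref{count} is proved in Section \ref{seccount}. Sections \ref{secmain}, \ref{secreg} and \ref{secHR} prove Theorem \ref{main}, Theorem \ref{regular} and Corollary \ref{HR}.

\section{Sketch of approach}\label{sketch}

\begin{enumerate}
\item To beat the uniform coloring, we let one end of each edge \emph{own} it, and we give some vertices a palette of just two colors for the edges they own. A path that uses two edges owned by such a vertex takes the whole palette with probability $1/2$. The constant $\kappa$ results from optimizing this scheme.
\item To bound an arbitrary coloring, we cut a long walk into blocks of constant length. The spectral gap lets us treat the blocks as independent.
\item In a typical block, two colors are strongly correlated only if they lie on adjacent edges with the same owner. An entropy argument then reduces the problem to covering the set of colors by single colors (monomers) and pairs (dimers).
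\item The dimer weights form a positive semidefinite matrix, so the weight of all covers is a Gaussian integral. We bound it sharply in terms of $\Phi$. The remaining optimization over owners is an isoperimetric problem, whose solution is $K$.
\item For the upper bounds on $rc$, we use a few extra colors to join each of two given vertices to many others. A second moment argument links one pair of these by a rainbow path.
\end{enumerate}

\section{Preliminaries}\label{prelim}

We write $\bH$, $\bI$ and $\bD$ for entropy, mutual information and relative entropy. \emph{Gibbs' inequality} says that $\bH(Y)+\E\log w(Y)\le\log\sum_yw(y)$ for all weights $w\ge0$. Besides standard concentration and entropy inequalities, we quote the following.

\begin{enumerate}
\item[(P1)] \emph{Gaussian H\"older inequality} \cite[Theorem 1]{CDP}. Let $(Y_1,\dots,Y_q)$ be a centered Gaussian vector whose covariance matrix satisfies $T\preceq\diag(p_cT_{cc})$. Then $\E\prod_cF_c(Y_c)\le\prod_c\|F_c(Y_c)\|_{p_c}$ for all measurable $F_c\ge0$.
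\item[(P2)] \emph{Minkowski's mixed area inequality} \cite{Sch}. Let $L$ be a planar convex body and let $Q$ be a convex polygon. Let $n_i$ be the outer normal of the $i$th side of $Q$, scaled to have the length of that side. Then $\big(\frac12\sum_i\max_{x\in L}n_i\cdot x\big)^2\ge|Q||L|$.
\item[(P3)] If $np\ge\log n$, then \whp\ $G(n,p)$ has $\|A-p\one\one^T\|=O(\sqrt{np})$ \cite{FO,LR}. For fixed $r\ge3$, \whp\ $G(n,r)$ has $\|A-\frac rn\one\one^T\|\le2\sqrt{r-1}+o(1)$ \cite{Fr}.
\item[(P4)] For an $r$-regular graph satisfying the last bound, the transition matrix of the nonbacktracking walk on directed edges is unitarily similar to a block diagonal matrix with blocks of order at most two. One block is $(1)$ and acts on the constants. All other eigenvalues have modulus at most $(r-1)^{-1/2}+o(1)$ \cite[Section 3]{LP}.
\item[(P5)] For fixed $r\ge11$, $G(n,r)$ is contiguous to the union of independent random regular graphs of degrees $r-8$, $4$ and $4$, conditioned on their being edge disjoint. This condition has probability bounded away from zero \cite{Wo}.
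\end{enumerate}

\section{Proof of Theorem \ref{count}}\label{seccount}

\subsection{Monomers and dimers}

The first lemma uses the method of Nazarov and Podkorytov \cite{NP} for comparing distribution functions.

\begin{lemma}\label{onedim}
Let $a>0$, $b\ge0$ and $p\ge2$, and let $W$ be a standard normal variable. Then
\[
\big\|b+\sqrt{2a/p}\,W\big\|_p\le R:=\max\big\{\sqrt{a+b^2},\,e^{a+b-1}\big\}\le e^{\Phi(a,b)-1}.
\]
\end{lemma}

\begin{proof}
For the second inequality, put $y=a/(a+b^2)$ and $x=(a+b^2)e^y$. Then
\[
\Phi(a,b)\ge\tfrac12e^ya+\sqrt{(1-y)e^y}\,b=\tfrac12yx+(1-y)\sqrt x\ge1-\tfrac y2+\tfrac12\log x=1+\log\sqrt{a+b^2}.
\]
The first step also holds if $y<\log2$, since both coefficients are then at most $1$.

For the first inequality, put $s=\sqrt{2a}$, $\beta=b/s$, and
\[
F(v)=\frac sR|v|e^{-(v-\beta)^2/2},\qquad F_0(v)=e^{-(v-\beta-s)^2/2}.
\]
The claim is that $\int F^p\le\int F_0^p=\sqrt{2\pi/p}$. It holds for $p=2$ because $R^2\ge a+b^2$. For $v>0$, the inequality $sv\le e^{sv-1}$ gives $F(-v)\le F(v)\le F_0(v)$.

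For $t\ge0$, let $V(t)$ and $V_0(t)=\sqrt{8t}$ be the measures of $\{F>e^{-t}\}$ and $\{F_0>e^{-t}\}$. Let $e^{-t_0}$ be the maximum of $F$ on the negative axis. Then $V\le V_0$ on $[0,t_0]$. We show below that $VV'\ge4$ for $t>t_0$, so that $V^2-V_0^2$ is nondecreasing there. Then either $V\le V_0$ everywhere and we are done, or $V-V_0$ is nonpositive before some $t_1$ and nonnegative after it. In the latter case
\[
\int(F^p-F_0^p)=p\int_0^\infty e^{-pt}(V-V_0)\,dt\le pe^{-(p-2)t_1}\int_0^\infty e^{-2t}(V-V_0)\,dt\le0.
\]

Fix $t>t_0$, and let $-w_2<-w_1<0<v_1<v_2$ be the solutions of $F=e^{-t}$. Note that $v_1\le w_1<1$. Up to a common additive constant, $\log F(\pm v)$ equals $L_\pm(v)=\log v-v^2/2\pm\beta v$, which is concave. For $0<u<1$ we have $2\log(1/u)\le1/u-u$, and so
\begin{equation}\label{inv}
L_\pm(u)-L_\pm(1/u)\ge\Big(\frac1u-u\Big)\Big(\frac{(1-u)^2}{2u}\mp\beta\Big).
\end{equation}
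Taking $L_-$ and $u=w_1$ gives $w_2\le1/w_1$. Next let $u=v_1$. Using $-w^2/2\le\frac12-w$, we get $L_+(u)=L_-(w_1)\le-\log(1+\beta)-\frac12$, that is,
\[
\log(u+\beta u)+\beta u+\tfrac12(1-u^2)\le0.
\]
The left side increases with $\beta$. When $\beta u=(1-u)^2/2$ it equals $\log\frac{1+u^2}2+1-u$, which is nonnegative because it decreases in $u$ and vanishes at $u=1$. Hence $\beta u\le(1-u)^2/2$, and \eqref{inv} gives $v_2\le1/v_1$.

The absolute slopes $s_1,s_2$ of $\log F$ at $v_2$ and $-w_2$ therefore satisfy
\[
s_1+s_2=v_2-\frac1{v_2}+w_2-\frac1{w_2}\le v_2-v_1+w_2-w_1=V(t).
\]
So $V'\ge1/s_1+1/s_2\ge4/V$.
\end{proof}

For a symmetric $q\times q$ matrix $U$ and $b\in\R^q$, let $Z(U,b)$ be the coefficient of $z_1\cdots z_q$ in $\exp(z^TUz+b^Tz)$. It is the total weight of the partitions of $[q]$ into monomers $\{c\}$ of weight $b_c$ and dimers $\{c,c'\}$ of weight $2U_{cc'}$.

\begin{lemma}\label{md}
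Let $U$ be a sum of matrices $ff^T$ with $f\in\R_{\ge0}^q$. Let $a_c$ be its row sums, and let $b\in\R_{\ge0}^q$. Then $\log Z(U,b)\le-q+\sum_c\Phi(a_c,b_c)$.
\end{lemma}

\begin{proof}
The diagonal of $U$ does not affect $Z$. We change the diagonal of each $ff^T$ to obtain a matrix $U_f$ with
\[
0\preceq U_f\preceq\|f\|_1\diag(f),\qquad(U_f)_{cc}\le\tfrac12\|f\|_1f_c .
\]
We may assume that $\|f\|_1=1$ and that all $f_c>0$. If all $f_c\le\frac12$, then $U_f=ff^T$ works. If $f_1>\frac12$, say, take
\[
U_f=ff^T+(f_1-\tfrac12)\diag(-f_1,f_2,f_3,\dots).
\]
The diagonal condition holds because $f_1+f_c\le1$ for $c\ne1$. The eigenvalues of the matrix $\diag(f)^{-1/2}U_f\diag(f)^{-1/2}$ are among $\frac12\pm\sqrt{f_1(1-f_1)}$ and $f_1-\frac12$, and these lie in $[0,1]$.

Let $Y$ be a centered Gaussian vector with covariance $T=2\sum_fU_f$. Then $Z(U,b)=\E\prod_c(b_c+Y_c)$, $T\preceq\diag(2a_c)$ and $T_{cc}\le a_c$. A coordinate with $T_{cc}=0$ contributes the factor $b_c\le e^{b_c-1}$. To the others apply (P1) with $F_c(x)=|b_c+x|$ and $p_c=2a_c/T_{cc}\ge2$, and then Lemma \ref{onedim}.
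\end{proof}

\subsection{Making the blocks independent}

We normalize inner products so that $\ip\one\one=1$, and we let $J$ be the orthogonal projection onto the constants. For a polynomial $F$ in $z_1,\dots,z_q$, let $\sqf F$ be the sum of the coefficients of its squarefree monomials. Expanding a walk operator around $J$, as we do next, is a familiar device for expander walks; see for example \cite{CPT}.

\begin{lemma}\label{fourier}
Let $Q(z)$ be a square matrix of homogeneous polynomials of degree $k$ with nonnegative coefficients, such that $\|Q(z)\|\le2$ whenever all $|z_c|=1$. Let $P=\ip\one{Q\one}$, and suppose that $\sqf(P^{N-s})\le\Theta C^s$ for $0\le s\le N$, where $C\ge1$. If $E$ is a real matrix with $\|E\|\le\lambda$, and $0<\tau\le1$, then
\[
\sqf\big\langle\one,\big(Q(J+E)\big)^{N-1}Q\one\big\rangle\le\Theta\exp\big(\tau q+4\lambda C^2\tau^{-2k}N\big).
\]
\end{lemma}

\begin{proof}
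Expand the product. A term with $j$ factors $E$ splits at every $J$, so it equals $P^{N-s}F$, where $s\le2j$ and $F$ is homogeneous of degree $ks$. We have $|F|\le\lambda^j2^s$ when all $|z_c|=1$, so the coefficients of $F$ obey the same bound. There are $\binom q{ks}\le e^{\tau q}\tau^{-ks}$ squarefree monomials of degree $ks$. Since $P$ has nonnegative coefficients,
\[
|\sqf(P^{N-s}F)|\le e^{\tau q}\tau^{-ks}\lambda^j2^s\sqf(P^{N-s})\le\Theta e^{\tau q}(4\lambda C^2\tau^{-2k})^j.
\]
Now sum over $j$ and over the $\binom{N-1}j$ terms for each $j$.
\end{proof}

To prove Theorem \ref{count}(a), we consider an arbitrary sequence of $q$-colored graphs of maximum degree at most $10d$ with
\[
d,q\to\infty,\qquad M:=A/d=J+E,\qquad\|E\|\le\lambda\to0 .
\]
It suffices to show that there are at most $nd^qe^{-\kappa q+o(q)}$ rainbow walks. Give a walk with $j$ edges the \emph{weight} $1/(nd^j)$. Extending a set of walks by one edge multiplies its total weight by at most $10$.

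Fix a large integer $k$. A \emph{block} is a walk $x_0x_1\dots x_k$, and $\mu$ is the uniform distribution on blocks. The blocks have total weight $\ip\one{M^k\one}=1+o(1)$, so $\mu$ agrees with the weight up to a factor $1+o(1)$. A family of blocks is \emph{rainbow} if no color is used twice, within a block or between blocks.

\subsection{Rainbow families of independent blocks}

\begin{lemma}\label{blocks}
The probability that $m_0=\lceil q/(k+2)\rceil$ independent blocks with law $\mu$ form a rainbow family is at most $\exp\big(-\kappa q+O(\frac{\log k}k)q+o(q)\big)$.
\end{lemma}

Here and in the proof, an $O(\cdot)$ that displays $k$ has an absolute constant. Other asymptotic notation may depend on $k$ and on the sequence. We are free to pass to a subsequence.

\begin{proof}
We proceed in five steps.

\step1{Owners and atoms}
Let $h_c(v)$ be the number of edges of color $c$ at $v$, divided by $d$, and let $\bar h_c=\ip\one{h_c}$. Call $c$ \emph{rare} if $\bar h_c\le k^3/q$. At most $2q/k^3$ colors are not rare. For $0\le j\le k-2$ put
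\[
w_j(c,c')=\ip{h_c}{M^jh_{c'}}.
\]
This is the weight of the walks with $j+2$ edges whose first and last colors are $c$ and $c'$. Let $F_j(D)$ be the set of pairs of rare colors with $w_j(c,c')\ge1/(Dq)$. Since $\sum_{c'}w_j(c,c')\le10^k\bar h_c$, this is a graph on the colors with maximum degree $O(D)$.

Let $\delta=\delta(k)>0$ be small. Pass to a subsequence along which the total weight $w_0(F_0(D))$ converges for every integer $D$. The limits are bounded and increase with $D$. So there are a constant $D$ and a sequence $D'\to\infty$ such that
\[
w_0\big(F_0(D')\setminus F_0(D)\big)\le\delta,\qquad D'(\lambda+1/q)\to0 .
\]
Fix a constant $\zeta>0$ whose product with the maximum degree of $F_0(D)$ is at most $\delta$. Call $c$ \emph{heavy at} $v$ if $h_c(v)\ge\zeta$. A block is \emph{bad} if it has one of the following:
\begin{enumerate}
\item[(i)] an edge whose color is rare and is heavy at both ends;
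\item[(ii)] consecutive edges whose colors form a pair in $F_0(D)$ and are not both heavy at the common vertex;
\item[(iii)] consecutive edges whose colors form a pair in $F_0(D')\setminus F_0(D)$;
\item[(iv)] two edges, separated by $j\ge1$ others, whose colors form a pair in $F_j(D')$.
\end{enumerate}
A color $c$ is heavy on a set of vertices of density at most $\bar h_c/\zeta$. So the edges in (i) have weight at most $\sum_{c\text{ rare}}(\bar h_c/\zeta)(\bar h_c/\zeta+\lambda)=o(1)$. The two-edge walks in (ii) have weight at most $20\delta$, and those in (iii) at most $\delta$. For (iv) we use
\[
w_j(c,c')\le\bar h_c\bar h_{c'}+O(\lambda)\|h_c\|\|h_{c'}\|,\qquad\sum_c\|h_c\|^2\le100,
\]
which give $w_j(F_j(D'))=O(D'/q+D'\lambda)=o(1)$. Hence $\mu(\text{bad})\le k^210^k(21\delta+o(1))\le e^{-k^4}$ if $\delta$ is small enough.

The probability that $q/k^3$ or more of our blocks are bad is at most $2^qe^{-kq}\le e^{-q}$. Call a block \emph{good} if it is rainbow, is not bad, and has only rare colors. In a rainbow family, at most $2q/k^3$ blocks contain a color that is not rare. Let $m=\lceil q/(k+3)\rceil\le m_0-3q/k^3$. The probability in the lemma is then at most
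\begin{equation}\label{clean}
e^{-q}+2^{m_0}\mu^m(\Omega),
\end{equation}
where $\Omega$ is the event that $m$ independent blocks $B_1,\dots,B_m$ are good and form a rainbow family. We may assume that $\mu^m(\Omega)\ge e^{-q}$.

If the color of an edge is heavy at exactly one end, that end is its \emph{owner}. Give every other edge one of its ends as owner, arbitrarily. At a vertex $v$, partition the colors into \emph{clusters}. These are the components of the subgraph of $F_0(D)$ induced by the rare colors heavy at $v$, together with singletons for all other colors. Write $c\sim_vc'$ if $c$ and $c'$ share a cluster at $v$. An \emph{atom} is a single color, or a pair of distinct colors that share a cluster at some vertex. At most $10/\zeta$ colors are heavy at any vertex, so such a pair is at distance at most $10/\zeta$ in $F_0(D)$. Thus the set $\cA$ of atoms has size $O(q)$.

A good block $B$ has a set $\at(B)$ of atoms, defined as follows. At each inner vertex $x_i$, take the colors of those of the edges $x_{i-1}x_i$ and $x_ix_{i+1}$ that $x_i$ owns. If there are two and they share a cluster at $x_i$, they form one atom. Otherwise each is an atom on its own. These atoms are disjoint and cover at least $k-2$ colors.

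Suppose that the colors of consecutive edges of a good block form a pair in $F_0(D)$. Since (i) and (ii) fail, the common vertex owns both edges, and the two colors form one atom. Since (iii) and (iv) also fail, colors in different atoms, separated by $j\ge0$ edges, never form a pair in $F_j(D')$. So there is $\gamma=O(1/D')\to0$ such that
\begin{equation}\label{codeg}
\mu\big(B\text{ is good and }\sigma,\sigma'\in\at(B)\big)\le\gamma/q\qquad\text{for all atoms }\sigma\ne\sigma'.
\end{equation}

\step2{From blocks to atoms}
This step combines the random ordering in Radhakrishnan's proof of Br\'egman's theorem \cite{Ra} with the pinning method of \cite{Mon,RT}.

On $\Omega$, let $X^j=\at(B_1)\cup\dots\cup\at(B_j)$ and $X=X^m$. Write $X_\sigma$ for the indicator of $\sigma\in X$, and $X_S=(X_\sigma)_{\sigma\in S}$. Put $u=\gamma^{1/(5k)}$. Among the nonempty subevents $\cE\subseteq\Omega$ determined by $X$, choose one that maximizes
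\[
\log\mu^m(\cE)-u\sum_\sigma\bH(X_\sigma\mid\cE).
\]
Then $\log\mu^m(\cE)\ge\log\mu^m(\Omega)-o(q)$. From now on we condition on $\cE$. The blocks are exchangeable, and their common law $\nu$ is invariant under reversing a block. Let $p_\sigma=\Pr(\sigma\in X)=m\,\nu(\sigma\in\at(B))$. We will show that
\begin{equation}\label{decouple}
\log\mu^m(\cE)\le\bH(X)+\sum_\sigma p_\sigma(\log p_\sigma-1)-m\,\bD(\nu\|\mu)+o(q).
\end{equation}

For $S\subseteq\cA$, split $\cE$ according to the value of $X_S$ and average over the parts. The maximality of $\cE$ gives
\begin{equation}\label{pin}
u\sum_\sigma\bI(X_\sigma;X_S)\le\bH(X_S)\le|S|.
\end{equation}
Say that a set $T\subseteq\cA\setminus\{\sigma\}$ of size at most $k$ \emph{affects} $\sigma$ if
\[
|\Pr(\sigma\in X,\,T\subseteq X)-p_\sigma\Pr(T\subseteq X)|>u.
\]
In that case $\bI(X_\sigma;X_T)\ge2u^2$ by Pinsker's inequality. For each $\sigma$, take a maximal family of disjoint sets that affect it. Call $\sigma$ \emph{rich} if this family has at least $u^{-4k}$ members. Let $S$ contain each atom independently with probability $u^4$. For rich $\sigma$, the set $S$ contains a member of its family with probability at least $\frac12$. Taking expectations in \eqref{pin} shows that at most $u|\cA|$ atoms are rich.

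Call a pair of distinct atoms $\sigma,\sigma'$ \emph{close} if $\sigma$ is not rich and $\sigma'$ belongs to a member of its family, or if with probability at least $u$ some $\at(B_i)$ contains both. There are $O(u^{-4k}q)$ close pairs. By \eqref{codeg}, the set $\mathcal B$ of good blocks containing a close pair has $\mu(\mathcal B)=o(1)$. Now
\[
\bD(\nu\|\mu)\le-\tfrac1m\log\mu^m(\cE)=O(1),\qquad\nu(\mathcal B)\log\frac1{\mu(\mathcal B)}\le\bD(\nu\|\mu)+\log2,
\]
so $\nu(\mathcal B)=o(1)$. Put $u_1=u^{1/(4k)}$. Call a good block \emph{typical} if it contains no close pair, no rich atom and no atom with $p_\sigma<u_1$. Typical blocks have $\nu$-measure at least $1-\nu(\mathcal B)-(u+u_1)|\cA|/m=1-o(1)$.

Fix a typical block $B$. By the maximality of the families, no subset of $\at(B)$ affects another atom of $B$. Hence $\Pr(\at(B)\subseteq X)\le\prod_{\sigma\in\at(B)}p_\sigma+ku$. The probability that two atoms of $B$ lie in the same $\at(B_i)$ is at most $k^2u$. So by exchangeability, for $j\ge u_1m$,
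\[
\Pr(\at(B)\subseteq X^j)\le\prod_{\sigma\in\at(B)}\frac{jp_\sigma}m+2k^2u\le(1+o(1))\prod_{\sigma\in\at(B)}\frac{jp_\sigma}m,
\]
since the product is at least $\sqrt u$. Given $B_j=B$, the event $\at(B)\subseteq X^j$ is certain. Therefore $\bI(B_j;X^j)\ge-\sum_B\nu(B)\log\Pr(\at(B)\subseteq X^j)$, and
\[
\sum_{j=1}^m\bI(B_j;X^j)\ge\sum_{j=1}^m\sum_B\nu(B)\sum_{\sigma\in\at(B)}\log\frac m{jp_\sigma}-o(q)=\sum_\sigma p_\sigma(1-\log p_\sigma)-o(q).
\]
Here the terms with $j<u_1m$ or with $B$ not typical total $o(q)$. This follows from the Cauchy--Schwarz inequality, because $\sum_{\sigma\in\at(B)}\log(1/p_\sigma)$ has second moment at most $\frac km\sum_\sigma p_\sigma\log^2p_\sigma=O(1)$ under $\nu$.

Finally, reveal $X$ and then $B_m,B_{m-1},\dots,B_1$. The set $X^j$ is known when $B_j$ is revealed, so
\[
\bH(B_1,\dots,B_m)\le\bH(X)+m\bH(\nu)-\sum_j\bI(B_j;X^j).
\]
Since $\log\mu^m(\cE)=\bH(B_1,\dots,B_m)+m\sum_B\nu(B)\log\mu(B)$, this proves \eqref{decouple}.

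\step3{The entropy of the atoms}
Take a block $x_0\dots x_k$ with law $\nu$ and an independent uniform $i\in[k-1]$, and write $(v^-,v,v^+)=(x_{i-1},x_i,x_{i+1})$. Let $\xi^\pm$ be the color of $vv^\pm$ if $v$ owns this edge, and $0$ otherwise. Let $t_v(c,c')$ be the law of $(\xi^-,\xi^+)$ given $v$. It is symmetric, and $t_v(c,c)=0$ for $c\ne0$. Let $r_v(c)$ be its marginal, and put $r_v=1-r_v(0)$. For vertices of probability zero, put $r_v=0$.

For each vertex $v$ we choose multiples $\phi_v,\psi_v\in[1/k,2]$ of $1/k$ such that
\begin{equation}\label{support}
\max_{(g,f)\in K}(\phi_vg+\psi_vf)\le1+\frac1k,\qquad(g_v,f_v):=\Big(\frac{1-r_v}{\phi_v},\frac{r_v}{\psi_v}\Big)\in K .
\end{equation}
To do so, let $(g,f)$ maximize $g^{1-r_v}f^{r_v}$ on $K$. By convexity, the vector $((1-r_v)/g,\,r_v/f)$, with $0/0=0$, has scalar product at most $1$ with every point of $K$. Round its coordinates strictly upwards to multiples of $1/k$. Now set $f_v(0)=g_v$ and $f_v(c)=r_v(c)/\psi_v$ for $c\in[q]$, and define
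\[
I=\bI(\xi^-;\xi^+\mid v),\qquad\Lambda=\E\big[(1-r_v)\log\phi_v+r_v\log\psi_v\big].
\]
Then
\begin{equation}\label{ILambda}
\E\sum_{c,c'=0}^qt_v(c,c')\log\frac{t_v(c,c')}{f_v(c)f_v(c')}=I+2\Lambda .
\end{equation}

Below, $c$ and $c'$ range over $[q]$, and $q_1=m(k-1)$. The marginals of the atoms are
\begin{align*}
p_{\{c,c'\}}&=2q_1\,\E\big[1_{c\sim_vc'}\,t_v(c,c')\big],\\
p_{\{c\}}&=2q_1\,\E\Big[t_v(c,0)+\sum_{c'\not\sim_vc}t_v(c,c')\Big].
\end{align*}
We compare them with the weights
\begin{align*}
\theta_{\{c,c'\}}&=2q_1\,\E\big[1_{c\sim_vc'}\,f_v(c)f_v(c')\big],\\
\theta_{\{c\}}&=2q_1\,\E\Big[f_v(c)g_v+\sum_{c'\not\sim_vc}\frac{t_v(c,c')+f_v(c)f_v(c')}2\Big].
\end{align*}
Let $s_v=\sum_c\sum_{c'\not\sim_vc}t_v(c,c')$. Apply the log-sum inequality to each atom. For the terms with $c\not\sim_vc'$, use $2t\log\frac{2t}{t+x}\le t\log\frac tx$. Add the nonnegative quantity $t\log(t/g_v^2)-t+g_v^2$, where $t=t_v(0,0)$. By \eqref{ILambda} we obtain
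\begin{equation}\label{logsum}
\sum_\sigma p_\sigma\Big(\log\frac{p_\sigma}{\theta_\sigma}-1\Big)\le q_1\big(I+2\Lambda-\E[1-g_v^2+s_v]\big).
\end{equation}

The matrix $U_{cc'}=q_1\E[1_{c\sim_vc'}f_v(c)f_v(c')]$, diagonal included, has the form required in Lemma \ref{md}, with one term for each vertex and cluster. Let $a_c$ be its row sums and let $b_c=\theta_{\{c\}}+1/k$. Since $\beta\le1\le\alpha$ on $\cP$,
\[
\Phi(a_c,b_c)\le\frac1k+q_1\E\Big[f_v(c)\,\Phi(f_v,2g_v)+\sum_{c'\not\sim_vc}t_v(c,c')\Big].
\]
We sum over $c$, and use $\Phi(f_v^2,2f_vg_v)\le1-g_v^2$, which is part of \eqref{support}. Lemma \ref{md} gives
\[
\log Z(U,b)\le-q+q/k+q_1\E[1-g_v^2+s_v].
\]
The set $X$ consists of disjoint atoms and leaves at most $5q/k$ colors uncovered. Give its atoms the weights $\theta_\sigma$, and give each uncovered color the weight $1/k$. Gibbs' inequality yields
\[
\bH(X)+\sum_\sigma p_\sigma\log\theta_\sigma\le\log Z(U,b)+\frac{5q\log k}k.
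\]
Adding \eqref{logsum}, we get
\begin{equation}\label{atoms}
\bH(X)+\sum_\sigma p_\sigma(\log p_\sigma-1)\le-q+q_1(I+2\Lambda)+O\Big(\frac{\log k}k\Big)q .
\end{equation}

\step4{The relative entropy of a block}
By the chain rule and data processing,
\[
\bH(\nu)\le\bH(x_1)+\log(10d)+(k-1)\bH(v^+\mid v^-,v),\qquad\bH(v^+\mid v^-,v)\le\bH(v^+\mid v)-I.
\]
With $\Delta=\log n-\bH(x_1)\ge0$, this gives
\[
\bD(\nu\|\mu)\ge\Delta+(k-1)\big(\log d-\bH(v^+\mid v)+I\big)-3 .
\]
Let $\pi$ be the law of $v$, and let $\rho(x)=(n\pi(x)+1/k)^{1/2}$, so that $\|\rho\|^2=1+1/k$. For an edge $xy$ owned by $x$, put $W(xy)=\psi_x\phi_y$. Apply Gibbs' inequality to $(v,v^+)$, giving the directed edge $(x,y)$ the weight $\pi(x)W(xy)\rho(y)/(d\rho(x))$. As $\pi\le\rho^2/n$, we obtain
\[
\log d-\bH(v^+\mid v)\ge\E\log W(vv^+)+\E\log\frac{\rho(v^+)}{\rho(v)}-\log\Sigma,
\]
where
\[
\Sigma=\frac1n\sum_{x,y}M_{xy}\,\rho(x)\rho(y)\max\{\psi_x\phi_y,\phi_x\psi_y\}.
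\]
The factor of $W(vv^+)$ that belongs to $v$ contributes exactly $\Lambda$ to $\E\log W(vv^+)$. The laws of $(v,v^+)$ and $(v^-,v)$ are at total variation distance at most $1/(k-1)$, so the factor that belongs to $v^+$ contributes $\Lambda+O(\frac{\log k}k)$. The next term telescopes:
\[
(k-1)\E\log\frac{\rho(v^+)}{\rho(v)}=\E\log\rho(x_k)-\E\log\rho(x_1)\ge-\tfrac12\log k-\tfrac12(\Delta+1/k).
\]
Here we used $\rho^2\ge1/k$ and Gibbs' inequality for $x_1$. Altogether,
\begin{equation}\label{cost}
\bD(\nu\|\mu)\ge(k-1)(I+2\Lambda-\log\Sigma)-O(\log k).
\end{equation}

\step5{The isoperimetric bound}
The pair $(\phi_x,\psi_x)$ takes at most $4k^2$ values. Split $\rho$ according to this value and use $\|M-J\|\le\lambda$. With $(g'_x,f'_x)=\rho(x)(\phi_x,\psi_x)/n$, we find that
\[
\Sigma=\Sigma_0+o(1),\qquad\Sigma_0=\sum_{x,y}\max\{f'_xg'_y,\,g'_xf'_y\}.
\]
Order the vertices by increasing $g'_x/f'_x$. Place the vectors $(f'_x,-g'_x)$ end to end in this order, starting on the vertical axis and finishing on the horizontal axis. They form a concave curve, and the area below it is
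\[
\sum_xf'_x\Big(\frac{g'_x}2+\sum_{y>x}g'_y\Big)=\frac{\Sigma_0}2 .
\]
Reflect this region in both axes, and do the same with $K$. We obtain a convex polygon of area $2\Sigma_0$ with scaled normals $(\pm g'_x,\pm f'_x)$, and a convex body of area $4|K|$. By (P2) and \eqref{support},
\[
8\Sigma_0|K|\le\big(2(1+1/k)\ip\one\rho\big)^2\le4(1+1/k)^3 .
\]
Thus $\log\Sigma\le1-\kappa+3/k+o(1)$. Substituting \eqref{atoms} and \eqref{cost} in \eqref{decouple}, we conclude that
\[
\log\mu^m(\cE)\le-q+q_1\log\Sigma+O\Big(\frac{\log k}k\Big)q+o(q)\le-\kappa q+O\Big(\frac{\log k}k\Big)q+o(q).
\]
The lemma now follows from \eqref{clean}.
\end{proof}

\subsection{Proof of part (a)}

There are at most $n(10d)^\ell$ walks of length $\ell$. For $\ell\le q-q/\sqrt{\log d}$ this is eventually less than $nd^qe^{-q}$. So we need only consider lengths $\ell\le q$ with $\ell=(1-o(1))q$.

Let $N=\lfloor(\ell+1)/(k+1)\rfloor$. Let $A_c$ be the adjacency matrix of color $c$, and put $Q(z)=(\sum_cz_cA_c/d)^k$. Then $\|Q(z)\|\le\|M\|^k\le2$ when all $|z_c|=1$. Cut a walk of length $\ell$ into $N$ blocks separated by single edges, with at most $k$ edges left over. This shows that the rainbow walks of length $\ell$ have total weight at most
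\[
10^k\sqf\big\langle\one,(QM)^{N-1}Q\one\big\rangle .
\]
For $P=\ip\one{Q\one}$ and $j\le N$, the number $\sqf(P^j)$ is $e^{o(q)}$ times the probability that $j$ independent blocks form a rainbow family. We claim that Lemma \ref{fourier} applies with
\[
\Theta=\exp\Big(-\kappa q+O\Big(\frac{\log k}k\Big)q+o(q)\Big),\qquad C=e^{2k^2}.
\]
If $N-s\ge m_0$, its hypothesis follows from Lemma \ref{blocks}. Otherwise $s\ge q/(2k^2)$, and the trivial bound $1$ on the probability suffices. Take $\tau=1/k$. As $\lambda\to0$, the weight is at most $\exp(-\kappa q+O(\frac{\log k}k)q+o(q))$. Since $k$ is arbitrary, part (a) follows.\qed

\subsection{Proof of part (b)}\label{construction}

Call a random coloring \emph{local} if the vertices receive independent, identically distributed labels, and the edges are then colored independently, each according to the labels of its ends. The coloring that we construct is local.

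Choose a finite set $\cP'\subseteq\cP$ that contains $(1,1)$ and has $\beta>0$ throughout. Let $K'\supseteq K$ be the set that it defines as in \eqref{kappa}. By continuity we can arrange that $\theta=1/(2|K'|)$ satisfies $\theta/e\ge e^{-\kappa-\e/2}$.

The outer boundary of $K'$ runs from the $f$-axis to the $g$-axis and consists of finitely many arcs. On each arc, $g^2+2\beta fg+\alpha f^2=1$ for one $(\alpha,\beta)\in\cP'$. Parametrize the boundary as $(g(t),f(t))$, where $t\in[0,1]$ is the proportion of the area swept out from the origin. Then $fg'-gf'=1/\theta$. The vector $(\phi,\psi)=(g+\beta f,\ \beta g+\alpha f)$ is normal to the boundary and satisfies $\phi g+\psi f=1$. Hence $(g',f')=(\psi,-\phi)/\theta$, and so
\begin{equation}\label{ode}
\theta g(t)=\int_0^t\psi,\qquad\theta f(t)=\int_t^1\phi .
\end{equation}

Give each vertex an independent uniform value $t\in[0,1]$. This assigns it to an arc and to a pair $(\alpha,\beta)$. Each edge is owned by the end with the smaller value. On a path with values $t_0,\dots,t_q$, give a vertex the weight $1$, $\beta$ or $\alpha$ according as it owns $0$, $1$ or $2$ edges of the path. Let $h(s,t)=\psi(t)$ for $t<s$, and $h(s,t)=\phi(t)$ otherwise. By \eqref{ode}, for $0<i<q$,
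\[
\E\big[(\text{weight of vertex }i)\,h(t_i,t_{i+1})\mid t_0,\dots,t_i\big]=\theta\,h(t_{i-1},t_i).
\]
The function $h$ is bounded, and the weights of the end vertices are bounded away from zero. So the product of all the weights has expectation $\Omega(\theta^q)$.

The \emph{profile} of the path records, for each arc, the numbers $n_1$ and $n_2$ of its vertices that own one and two edges of the path. There are $q^{O(1)}$ profiles, so one of them satisfies
\begin{equation}\label{profile}
\Pr(\text{profile})\prod_{\text{arcs}}\beta^{n_1}\alpha^{n_2}\ge\theta^qq^{-O(1)}.
\end{equation}
Fix this profile, and give each arc its own pool of $s=n_1+2n_2$ colors. This makes $q$ colors in all. An edge is colored from the pool of its owner's arc as follows (arbitrarily, if the pool is empty).
\begin{itemize}
\item If $(\alpha,\beta)=(1,1)$, the edge gets a uniformly random color from the pool.
\item Otherwise the pool is split into fixed pairs, with one singleton if $s$ is odd. Each vertex of the arc picks a uniformly random color from the pool and takes the part containing it as its palette. Each edge that it owns gets a uniformly random color from this palette.
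\end{itemize}

Condition on values $t_0,\dots,t_q$ with the chosen profile. The pools then behave independently. We claim that each is used without repetition with probability at least $e^{-s}\beta^{n_1}\alpha^{n_2}q^{-O(1)}$. For a pool of the first kind the probability is $s!/s^s\ge e^{-s}$. For a pool of the second kind, put $x=n_1/s$. By Stirling's formula the probability is
\[
\frac{\lfloor s/2\rfloor!}{\lfloor n_1/2\rfloor!\,s^{n_2}}\cdot\frac{n_1!}{s^{n_1}}\ge e^{-s}\Big(\frac e2\Big)^{n_2}x^{n_1/2}q^{-O(1)}.
\]
If $y$ is the parameter of $(\alpha,\beta)$, then
\[
\log\frac{(e/2)^{n_2}x^{n_1/2}}{\alpha^{n_2}\beta^{n_1}}=\frac s2\Big(1-y-x+x\log\frac x{1-y}\Big)\ge0,
\]
which proves the claim. By \eqref{profile}, the path is rainbow with probability at least $(\theta/e)^qq^{-O(1)}$. This exceeds $e^{-(\kappa+\e)q}$ for large $q$.\qed

\section{Proof of Theorem \ref{main}}\label{secmain}

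\subsection{The lower bound}\label{lower}

\textit{Whp} $G$ is connected and has maximum degree at most $10d$, so $q=rc(G)\ge\diam(G)\to\infty$. By (P3), Theorem \ref{count}(a) applies with $\e/2$. There must be at least $\binom n2$ rainbow paths. Hence $(de^{-\kappa+\e})^q\ge n$, and together with $rc(G)\ge Z_1$ this is the lower bound.

\subsection{Linking many pairs}

The next lemma serves for both random graph models.

\begin{lemma}\label{link}
Fix $0<\e<1$. Let $H$ be $G(n,d/n)$ with $\frac12\log n\le d=n^{o(1)}$, or the random $d$-regular graph with $d$ fixed and sufficiently large. Put
\[
q=\Big\lceil\frac{\log n}{\log d-\kappa-\e}\Big\rceil,\qquad T=\lceil d^2\log^{3/2}n\rceil .
\]
There is a local coloring with $q+2$ colors that has the following property. Fix $T$ disjoint pairs of vertices, at most two forbidden colors, and a graph of forbidden edges with maximum degree at most $n^{0.1}$. With probability $1-o(n^{-2})$, uniformly in these choices, one of the pairs is joined in $H$ by a rainbow path with no forbidden color or edge.
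\end{lemma}

\begin{proof}
In the regular case we work in the configuration model, which is simple with probability bounded away from zero. Let $b=d$ in the binomial case and $b=d-1$ in the regular case.

Take the coloring of Section \ref{construction} for $\e/3$. Independently recolor each edge with one of two spare colors, each with probability $1/q$. Let $\rho_s$ be the probability that a path of length $s$ is rainbow and has no forbidden color, with $\rho_s=1$ for $s\le0$. On a rainbow path, the forbidden colors can be replaced by permitted spare ones. Therefore
\[
\rho_q\ge e^{-(\kappa+\e/3)q}q^{-2}(1-2/q)^q\ge e^{-(\kappa+\e/2)q}.
\]
Choose $0\le\ell\le q$ to maximize $\rho_\ell(b/2)^\ell$. Then $q-\ell\le2q/\log(b/2)$ and $\rho_\ell b^\ell\ge2^{\ell-q}\rho_qb^q$. For large $d$ it follows that
\begin{equation}\label{rho}
\rho_\ell b^\ell\ge n,\qquad\rho_\ell\ge n^{-0.1},\qquad\rho_{\ell-j}\le(b/2)^j\rho_\ell\quad(j\ge0).
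\end{equation}

We test the pairs one at a time, skipping a pair if one of its vertices has already been reached. To test $x,y$, run breadth first search to depth $\lceil\ell/2\rceil$ from both, revealing the labels and colors that are met. This exposes every $x$--$y$ path of length $\ell$. We stop if we find a degree above $10d$, which has probability $o(n^{-2})$. Otherwise each test reaches at most $4(10d)^{q/2+1}\le n^{0.6}$ vertices. Each newly found vertex is uniform among those not yet reached. So ten or more pairs are skipped with probability at most $(Tn^{0.6}\cdot3T/n)^{10}=o(n^{-2})$. It remains to show that each test succeeds with conditional probability $\Omega(d^{-2})$.

Condition on the past. Let $Y$ count the $x$--$y$ paths of length $\ell$ through unreached vertices that are rainbow and have no forbidden color or edge. In the configuration model a sequence of vertices can be realized in $d^2(d(d-1))^{\ell-1}$ ways, each with probability $(1+o(1))(dn)^{-\ell}$. So in both models
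\[
\E Y\ge(1-o(1))y_0,\qquad\text{where }y_0=\rho_\ell b^\ell/n\ge1.
\]

Now condition also on a particular path $P$ being counted. Any other counted path consists of subpaths of $P$ and $u\ge1$ \emph{detours}. A detour has both ends on $P$, but no edge or inner vertex on $P$. The expected number of detours of length $s$ with given ends is at most $2b^s/n$, and for several detours these bounds multiply. By \eqref{rho}, the paths with $u\ge2$ contribute at most
\[
\sum_{u\ge2}(\ell+1)^{3u}(2/n)^ub^\ell=o(y_0).
\]
A path with $u=1$ shares its first $i$ and last $j$ edges with $P$, for some $i,j\ge0$. The edges of its detour that do not touch $P$ are colored independently of $P$. By \eqref{rho} again, these paths contribute at most
\[
\sum_{i,j\ge0}\frac{2b^{\ell-i-j}}n\,\rho_{\ell-i-j-2}\le2b^2y_0 .
\]
Hence $\E Y^2=O(d^2)(\E Y)^2$, and so $\Pr(Y>0)=\Omega(d^{-2})$.
\end{proof}

\subsection{The upper bound}

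We may assume that $\e<1$. Let $\delta=\e/50$. Write $G=G_1\cup G_2$ with independent $G_i=G(n,p_i)$, where $p_1=\delta p$ and $(1-\delta)p\le p_2\le p$. Let $B$ be the set of vertices of degree less than $\delta d/2$ in $G_1$. Let $G_0$ consist of $G_1$ and the edges of $G_2$ that meet $B$. Call a vertex \emph{small} if its degree in $G_0$ is less than $\delta d/2$, and \emph{large} otherwise. Small vertices lie in $B$ and have the same degree in $G_0$ as in $G$. \textit{Whp} $G_0$ has no isolated vertex, has maximum degree at most $10d$, and satisfies the following.
\begin{enumerate}
\item[(i)] $|B|=o(n)$, and every vertex has fewer than $C=\lceil10/\delta\rceil$ neighbors in $B$. Indeed, by the Chernoff bound, $\E|B|\le ne^{-\delta d/9}$, and the expected number of stars with $C$ leaves in $B$ is at most $nd^Ce^{-C\delta d/9}=o(1)$.
\item[(ii)] No two small vertices are adjacent. The expected number of edges of $G$ with both ends of degree at most $d/100$ is at most $nde^{-1.8d}=o(1)$.
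\item[(iii)] Any two vertices are joined by at most two paths of length $4$. Otherwise some set of at most $11$ vertices spans more edges than vertices, which has probability $O(d^{12}/n)$.
\end{enumerate}
Condition on $G_1$ and $G_0$. The graph $H=G_2-B$ is still binomial, with $n-o(n)$ vertices and expected degree at least $(1-\delta-o(1))d$. Color it as in Lemma \ref{link} with $\e/2$, and let $q$ and $T$ be the resulting parameters. Since $\log n/(\log d)^2\to\infty$, we have
\[
q+14\le\frac{\log n}{\log d-\kappa-\e}.
\]

We now color $G_0$, overriding the colors of any edges that it shares with $H$. Orient the subgraph of $G_0$ induced by the large vertices so that in-degree and out-degree differ by at most one everywhere. By (i), we can color it with ten new colors so that every large vertex has at least $\delta d/50$ out-edges of each color that end outside $B$. Small vertices are treated as in \cite{FT}, using two more new colors. At a small vertex of degree at least two, color one edge red and the others blue. Finally, give the pendant edges distinct colors, reusing the $q+14$ existing colors first. By (ii) these rules do not conflict. We have used at most $\max\{Z_1,q+14\}$ colors.

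Take two vertices $x\ne y$. If $x$ is small, follow an edge to a large neighbor $x'$; otherwise put $x'=x$. Define $y'$ in the same way. If two edges are needed, we can choose them with different colors. Forbid the colors of these edges. At least eight of the ten colors remain, and we assign a sequence of four to $x'$ and four others to $y'$. By (iii), the paths of length $4$ with these color sequences reach $\Omega(d^4)\ge2T$ vertices outside $B$ from each of $x'$ and $y'$. Form $T$ disjoint pairs, each with one vertex from either side.

Apply Lemma \ref{link} with the edges of $G_0$ forbidden. With probability $1-o(n^{-2})$ we obtain a rainbow walk from $x$ to $y$, and it contains a rainbow path. A union bound over $x,y$ completes the proof.\qed

\section{Proof of Theorem \ref{regular}}\label{secreg}

\subsection{Large degree}

The lower bound in (a) follows from Theorem \ref{count}(a) and (P3), exactly as in Section \ref{lower}. For the upper bound we borrow from \cite{KKS} the idea of splitting off two subgraphs and coloring them by distance. By (P5) we may work with independent random regular graphs $H,H_1,H_2$ of degrees $d=r-8$, $4$ and $4$. Color $H$ as in Lemma \ref{link} with $\e/2$.

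Let $h=\lceil2\log\log n\rceil$. \textit{Whp} no set of $O(h)$ vertices of $H_1$ spans more edges than vertices (see \cite[Section 3.4]{T}), so every ball of radius $h$ spans at most one cycle. Take a maximal set of \emph{hubs} at pairwise distance more than $2h$ in $H_1$, and grow a breadth first search forest from them. Each tree has depth at most $2h$ and contains the ball of radius $h$ around its hub. Number the four branches at each hub, and color each edge of the forest by its branch and its depth. This takes $8h$ new colors. The other edges of $H_1$ get any of these.

At least two branches of each tree are complete down to depth $h$, and a tree path through the hub is rainbow. So every vertex is joined in $H_1$ by rainbow paths to at least $3^{h-1}\ge2T$ vertices. Do the same in $H_2$ with $8h$ further colors.

Given $x$ and $y$, form $T$ disjoint pairs from the vertices reached from $x$ in $H_1$ and from $y$ in $H_2$. Lemma \ref{link} and a union bound show that \whp\ all $x,y$ are joined by rainbow walks. For large $r$, the number of colors is $q+2+16h\le\log n/(\log r-\kappa-\e)$.\qed

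\subsection{Every degree}

Let $r\ge3$, and let $S$ be the transition matrix of the nonbacktracking walk. It is doubly stochastic, so $\|S\|\le1$. By (P3) and (P4), \whp\ for every $j\ge1$,
\[
\|S^j-J\|\le\lambda:=3j(3/4)^j .
\]
Fix an absolute constant $j$ so large that $31\lambda^{1/3}\le1/(100j^2)$.

Consider a coloring with $q=rc(G(n,r))\to\infty$ colors in which all pairs are joined by rainbow paths. Let $N=\lceil q/(2j)\rceil$. Let $Q(z)$ be the diagonal matrix with entry $z_c$ at each directed edge of color $c$, and let $P=\ip\one{Q\one}$. By Maclaurin's inequality,
\[
\sqf(P^{N-s})\le\prod_{i=0}^{N-s-1}\Big(1-\frac iq\Big)\le e^{-N(N-1)/(2q)}e^s .
\]
Apply Lemma \ref{fourier} with $k=1$, $E=S^j-J$, $C=e$ and $\tau=\lambda^{1/3}$. It shows that edges number $1,\,1+j,\dots,1+(N-1)j$ of a uniformly random nonbacktracking walk have distinct colors with probability at most
\[
\exp\Big(-\frac{N(N-1)}{2q}+31\lambda^{1/3}q\Big)\le e^{-q/(10j^2)}.
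\]
This applies to all walks of length at least $q/2$. Counting rainbow paths gives
\[
n(n-1)\le rnq\big((r-1)^{q/2}+(r-1)^qe^{-q/(10j^2)}\big),
\]
and (b) follows with $c=1/(11j^2)$.\qed

\section{Proof of Corollary \ref{HR}}\label{secHR}

Color $K_n$ as in Section \ref{construction}, with $q-2$ colors and with $\e/2$. Independently recolor each edge red or blue, each with probability $1/q$. For $x\ne y$, let $Y_{xy}$ count the rainbow $x$--$y$ paths of length $q$ that begin with a red edge and end with a blue one. For large $n$,
\[
\E Y_{xy}\ge n^{q-1}e^{-(\kappa+\e/2)q}/(8q^2).
\]
The labels of $x$ and $y$ do not affect $Y_{xy}$. Any other label, and the random choice at an edge meeting $\{x,y\}$, changes it by $O(n^{q-2})$. The choice at any other edge changes it by $O(n^{q-3})$. By the bounded differences inequality, for large $q$ there is a coloring with $Y_{xy}\ge3e^{-(\kappa+\e)q}n^{q-1}$ for all $x\ne y$.

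Fix this coloring. The expected number of these $x$--$y$ paths in $G(n,p)$ is at least $3\log n$. Two distinct $x$--$y$ paths of length $q$ that share an edge have together $s\le2q-1$ edges and at most $s-2$ vertices other than $x,y$. So the expected number of such pairs is $O((np)^{2q-1}/n^2)=o(1)$. By Janson's inequality, $x$ and $y$ have no rainbow path with probability $O(n^{-3})$, and a union bound finishes the proof.\qed

\section{Open problems}

\noindent{\bf Erd\H{o}s--R\'enyi graphs:} Theorem \ref{main} determines $rc(G)$ up to an error $o(\log n/(\log d)^2)$. Is $rc(G)$ concentrated on a bounded number of values when $Z_1=0$?

\medskip
\noindent{\bf Random regular graphs:} Theorem \ref{regular}(a) is sharp only as $r\to\infty$. Does $rc(G(n,r))/\log n$ converge for each fixed $r$, and what is the limit?

\end{document}
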